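# The maximum algebraic connectivity of planar graphs, graphs on surfaces and minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for large $n$, the double wheel is the unique $n$-vertex planar graph of maximum algebraic connectivity. For $K_h$-minor-free graphs the maximum is exactly $h-2$. On a closed surface of Euler genus $g$ it is $2+4\pi^2(\lfloor g/2\rfloor+1)^2n^{-2}+O(n^{-3})$. These results close gaps left open by Barrière, Huemer, Mitsche and Orden and by Nešetřil and Ossona de Mendez. They follow from a structure theorem for minor-closed classes, which we obtain by carrying the stability and absorption method of Zhai, Fang and Lin from the adjacency matrix to the Laplacian.

## 1. Introduction

The *algebraic connectivity*, or *Fiedler value*, $a(G)$ is the second smallest Laplacian eigenvalue of a simple graph $G$. For a class $\mathcal C$, let $a_{\mathcal C}(n)$ be the maximum of $a(G)$ over its $n$-vertex members. We write $J\vee H$ for the join of $J$ and $H$.

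### Previous results

Spielman and Teng [15] proved $a(G)\le 8\Delta/n$ for planar graphs of maximum degree $\Delta$. Kolbe and Spalding-Jamieson [7] recently proved $O(\Delta g/n)$ for orientable genus $g\ge1$, and $O(\Delta h^2\log^2h/n)$ for $K_h$-minor-free graphs. Without a degree restriction these bounds give only constants. Molitierno [10] showed that $a(G)\le4$ for all planar graphs.

Freitas [5] raised the problem of the behaviour of $a_{\mathcal C}(n)$ for large $n$ on a fixed surface. Motivated by the *double wheel* $\overline{K_2}\vee C_{n-2}$, he conjectured that the limit is $2$. Barrière, Huemer, Mitsche and Orden [3] established this limit. To our knowledge, the best previous bounds are the following.

| Class | Lower bound | Upper bound | Source |
|---|---|---|---|
| planar | $2+\Theta(n^{-2})$ | $2+O(n^{-1})$ | [3] |
| fixed genus | $2+\Theta(n^{-2})$ | $2+O(n^{-1/2})$ | [3] |
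| $K_h$-minor-free | $h-2$ | $h-2+O(n^{-1/2})$ | [3] for $h\le9$; Nešetřil and Ossona de Mendez [12] for all $h$ |
| bipartite planar, minimum degree 3 | $1+\Theta(n^{-2})$, $n$ even | $1+O(n^{-1/3})$ | [3] |

The remaining gap in [3], for outerplanar graphs, was closed by Molitierno [11].

### New results

**Theorem 1.** The following hold for all sufficiently large $n$.

**(a)** Every $n$-vertex planar graph $G$ satisfies
$$a(G)\le 4-2\cos\frac{2\pi}{n-2},$$
with equality if and only if $G$ is the double wheel.

**(b)** Let $\mathcal C$ be the class of graphs embeddable in a fixed closed surface of Euler genus $g$, orientable or not. Then
$$a_{\mathcal C}(n)=2+\frac{4\pi^2(\lfloor g/2\rfloor+1)^2}{n^2}+O_g(n^{-3}).$$

**(c)** Fix $h\ge3$. Every $n$-vertex $K_h$-minor-free graph $G$ satisfies $a(G)\le h-2$. Equality holds if and only if $G=J\vee\overline{K_{n-h+2}}$ for some graph $J$ on $h-2$ vertices.

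**(d)** Let $G$ be an $n$-vertex bipartite planar graph of minimum degree at least 3. Then $a(G)<1$, unless $n$ is even and $G$ is the *pseudo-double wheel*: a cycle $C_{n-2}$ whose vertices are joined alternately to two further vertices. That graph has $a(G)=3-2\cos\frac{2\pi}{n-2}$.

Some lower bound on $n$ is necessary in (a), since the icosahedron has $a=5-\sqrt5>4-2\cos(\pi/5)$.

Our main tool is a structure theorem.

**Theorem 2.** For integers $s\ge1$ and $t\ge3$ there are $\varepsilon_0>0$ and $n_0$ with the following property. If $G$ is a $K_{s+1,t}$-minor-free graph on $n\ge n_0$ vertices and $a(G)\ge s-\varepsilon_0$, then $G=J\vee H$ with $|J|=s$. Moreover, $H$ is $K_{1,t}$-minor-free and $a(G)=s+a(H)$.

It also determines the form of the answer for general minor-closed classes.

**Theorem 3.** Let $\mathcal C$ be a proper minor-closed class containing all stars. Let $s$ be the largest integer such that $K_{s,m}\in\mathcal C$ for all $m$.

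1. If $\overline{K_s}\vee P_k\notin\mathcal C$ for some $k$, then $a_{\mathcal C}(n)=s$ for all large $n$. The extremal graphs are exactly the members of $\mathcal C$ with a spanning $K_{s,n-s}$.
2. Otherwise $a_{\mathcal C}(n)=s+(c_{\mathcal C}+o(1))n^{-2}$ for a finite constant $c_{\mathcal C}\ge\pi^2$.

We do not compute the thresholds on $n$. We also do not identify the exact extremal graphs in Theorem 1(b) for $g\ge1$, or the maximum in Theorem 1(d) for odd $n$.

### Method

Zhai, Fang and Lin [16] showed that minor-free graphs of maximum *adjacency* spectral radius contain a spanning book. They first find $s$ almost dominating vertices by a stability argument. They then observe that the common neighbourhood of these vertices has no large star minor, so it is essentially one-dimensional. Its long paths can absorb further vertices without creating a forbidden minor.

We follow this plan. Their eigenvalue comparisons rely on the Perron vector and do not transfer to $a(G)$, so we replace them in two ways.

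* Stability comes from a vector-valued test function (Section 3).
* Exceptional vertices are excluded by a test function that decays slowly along the one-dimensional structure (Section 4). This is a discrete form of the fact that an attractive potential on the line always has a bound state; see [14].

Their absorption step gives the existence of $c_{\mathcal C}$ (Section 6).

## 2. Preliminaries

For a function $f$ from $V(G)$ to a Euclidean space, put
$$\mathcal E_G(f)=\sum_{xy\in E(G)}\|f(x)-f(y)\|^2,\qquad \operatorname{Var}(f)=\min_z\sum_x\|f(x)-z\|^2 .$$
Then
$$\mathcal E_G(f)\ge a(G)\operatorname{Var}(f),\tag{1}$$
and equality holds for some nonconstant real $f$.

Deleting an edge does not increase $a$. Subdividing an edge does not increase $a$ either: give the new vertex the value of one of its neighbours. We have $a(P_m)=2-2\cos(\pi/m)$ and $a(C_m)=2-2\cos(2\pi/m)$.

If $|J|=s$ and $|H|=m\ge2$, the Laplacian eigenvalues of $J\vee H$ are $0$, $s+m$, and the numbers $s+\lambda_i(H)$ and $m+\lambda_i(J)$ for $i\ge2$. Hence
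$$a(J\vee H)=s+a(H)\quad\text{whenever } s+a(H)\le m.\tag{2}$$

Fix $s\ge1$ and $t\ge3$, and let $\mathcal F$ be the class of $K_{s+1,t}$-minor-free graphs. In Sections 2–4, implied constants depend only on $s$ and $t$. We use two standard facts.

* **(F1)** (Mader [9]) There is an integer $c\ge1$ such that $e(G)\le c|G|$ for all $G\in\mathcal F$.
* **(F2)** For each $\eta>0$ there is $K(\eta)\ge1$ such that every $G\in\mathcal F$ has a set $X$ of at most $\eta|G|$ vertices for which all components of $G-X$ have at most $K(\eta)$ vertices. This is the separator theorem of Alon, Seymour and Thomas [1], applied recursively as in Lipton and Tarjan [8].

The next lemma is a standard counting argument.

**Lemma 4.** Let $G\in\mathcal F$ and $Y\subseteq V(G)$. Any family of disjoint connected subsets of $V(G)\setminus Y$, each with at least $s+1$ neighbours in $Y$, has at most $(c+4^ct)|Y|$ members.

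*Proof.* Start with the edgeless graph $R$ on $Y$ and process the sets in turn. If a set has two neighbours in $Y$ that are not yet adjacent in $R$, add that one edge and call the set *used*. The final graph $R$ is a minor of $G$, so at most $c|Y|$ sets are used.

The neighbourhood of each unused set contains an $(s+1)$-clique of $R$. By (F1), $R$ is $2c$-degenerate, so it has at most $4^c|Y|$ nonempty cliques. Each $(s+1)$-clique lies in the neighbourhood of fewer than $t$ of the sets, because $G\in\mathcal F$. ∎

**Lemma 5.** For each $\varepsilon\in(0,1)$ there is $K$ such that the following holds. Every $n$-vertex $G\in\mathcal F$ has disjoint vertex sets $Y,W$ with $|W|\ge(1-\varepsilon)n$, and a partition of $W$ into parts of size at most $K$, such that:

1. each part has at most $s$ neighbours in $Y$;
2. apart from at most $\varepsilon n$ *exceptional* edges, every edge lies inside a part or joins $W$ to $Y$.

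*Proof.* Let $\eta\in(0,1)$. Define
$$\Delta_0=1,\qquad K_i=K(\eta/\Delta_i),\qquad \Delta_{i+1}=\Delta_iK_i/\eta .$$
The degrees sum to at most $2cn$. So for some $i\le2c/\eta$, the degrees lying in $(\Delta_i,\Delta_{i+1}]$ sum to at most $\eta n$. Let $Y$ be the set of vertices of degree greater than $\Delta_{i+1}$. Then $|Y|\le2c\eta n/K_i$.

By (F2), choose $X$ with $|X|\le\eta n/\Delta_i$ such that the components of $G-X$ have at most $K_i$ vertices. At most $\Delta_i|X|+\eta n\le2\eta n$ edges meet $X\setminus Y$.

The parts are the components of $G-(X\cup Y)$ that have at most $s$ neighbours in $Y$. Let $Z$ be the union of the other components. By Lemma 4, $|Z|=O(K_i|Y|)=O(\eta n)$.

Thus $O(\eta n)$ vertices lie outside the parts. Every exceptional edge meets $X\setminus Y$ or lies inside $Y\cup Z$, so by (F1) there are $O(\eta n)$ of them. Take $\eta$ small enough and $K=\max_{i\le2c/\eta}K_i$. ∎

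## 3. Stability

For $1\le\sigma\le s$, consider the following condition on a graph with vertex set $V$:
$$e(P,T)\le\sigma|P|+e\big(P,V\setminus(P\cup T)\big)\quad\text{for all disjoint }P,T\subseteq V\text{ with }|T|\le s.\tag{3}$$
It holds trivially when $\sigma=s$. We need $\sigma<s$ only for Theorem 1(d).

**Lemma 6.** There is $C=C(s,t)$ such that the following holds for every $\varepsilon\in(0,1)$ and all sufficiently large $n$. Let $G\in\mathcal F$ have $n$ vertices, satisfy (3), and have $a(G)\ge\sigma-\varepsilon$. Then there is a set $L$ of $s$ vertices such that
$$\mathcal E_G(w)\ge\sigma\|w\|^2-C\varepsilon n\quad\text{for every } w:V\to[0,2]\text{ vanishing on }L.\tag{4}$$
In particular, $e(L,V\setminus L)\ge\sigma(n-s)-C\varepsilon n$.

*Proof.* Apply Lemma 5. For $v\in W$, let $T_v$ be the set of neighbours in $Y$ of the part containing $v$. Put
$$p=\frac1{|W|}\sum_{v\in W}\mathbf 1_{T_v}\in[0,1]^Y,$$
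so that $\sum_yp_y\le s$. Define $\Phi:V\to\mathbb R^Y$ by
$$\Phi(v)=\mathbf 1_{T_v}-p\quad(v\in W),\qquad \Phi(y)=(1-p_y)\mathbf 1_{\{y\}}\quad(y\in Y),$$
and $\Phi=0$ elsewhere. Then $\|\Phi(x)\|^2\le2s$ for every vertex $x$.

Put $Q=\sum_{v\in W}\|\Phi(v)\|^2\le2sn$. Since $\Phi$ sums to zero on $W$, we have $\operatorname{Var}(\Phi)\ge Q$.

Edges inside a part contribute nothing to $\mathcal E_G(\Phi)$, and each exceptional edge contributes at most $8s$. If $v\in W$ is adjacent to $y\in Y$, then $y\in T_v$, and therefore
$$\|\Phi(v)-\Phi(y)\|^2=\|\Phi(v)\|^2-(1-p_y)^2 .$$

Write $d_A(x)$ for the number of neighbours of $x$ in a set $A$. By (3), for each part $P$ the number $e(P,Y)$ is at most $\sigma|P|$ plus the number of exceptional edges meeting $P$. Since $\Phi$ is constant on parts,
$$\sum_{v\in W}d_Y(v)\|\Phi(v)\|^2\le\sigma Q+4s\varepsilon n.$$
Now (1) gives
$$(\sigma-\varepsilon)Q\le\sigma Q+12s\varepsilon n-\sum_{y\in Y}d_W(y)(1-p_y)^2,$$
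and so
$$\sum_{y\in Y}d_W(y)(1-p_y)^2\le14s\varepsilon n.$$

At most $s$ vertices $y$ have $p_y>s/(s+1)$. Let $L\subseteq V$ be any $s$-set containing them. Then $e(W,Y\setminus L)\le14s(s+1)^2\varepsilon n$.

Partition $V\setminus L$ into *blocks*: the sets $P\setminus L$ for the parts $P$, and singletons for the remaining vertices. Blocks have size at most $K$, and only $O(\varepsilon n)$ edges join different blocks.

Given $w$, multiply it on each block by a sign. Choose the signs greedily so that the resulting function $f$ has $|\sum_x f(x)|\le2K$. Only edges between blocks change their contribution to the energy. Hence
$$\mathcal E_G(w)+O(\varepsilon n)\ge\mathcal E_G(f)\ge(\sigma-\varepsilon)\big(\|w\|^2-4K^2/n\big).$$
As $\|w\|^2\le4n$, this proves (4) for large $n$. The last assertion is the case $w=\mathbf 1_{V\setminus L}$. ∎

## 4. Proof of Theorem 2

Let $\varepsilon_0=\min\{1/(8C),\,1/(40t^3)\}$. Apply Lemma 6 with $\sigma=s$ and $\varepsilon=\varepsilon_0$. Put $H=G-L$ and $m=n-s$.

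Let $D$ be the set of vertices of $H$ that have a non-neighbour in $L$. Since $e(L,V\setminus L)\le sm-|D|$, we have $|D|\le C\varepsilon_0n\le m/4$. We show that $D$ is empty.

Let $f$ be a real function on $V(H)$ with mean $\mu$. Extend $f-\mu$ by zero on $L$. The extension sums to zero, so (1) gives
$$(s-\varepsilon_0)\|f-\mu\|^2\le\mathcal E_H(f)+\sum_{v\in V(H)}d_L(v)(f(v)-\mu)^2 .$$
Here $d_L\le s$ everywhere and $d_L\le s-1$ on $D$. Also $\|f-\mu\|\le\|f\|$. Therefore
$$\sum_{v\in D}(f(v)-\mu)^2\le\mathcal E_H(f)+\varepsilon_0\|f\|^2.\tag{5}$$

Suppose that $z\in D$. For $v$ in the component of $H$ containing $z$, let $\ell(v)$ be the least number of vertices outside $D$ on a path in $H$ from $z$ to $v$, counting $v$ itself. Put $V_i=\ell^{-1}(i)$ and $d_i=|V_i\cap D|$. The definition gives the following.

* $V_0\subseteq D$, and each set $V_0\cup\dots\cup V_i$ is connected.
* Every edge between different layers joins $V_i$ to $V_{i+1}\setminus D$ for some $i$.
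* Every vertex of $V_{i+1}\setminus D$ has a neighbour in $V_i$.

Vertices of $V_{i+1}\setminus D$ are adjacent to all of $L$. If there were $t$ of them, contracting $V_0\cup\dots\cup V_i$ would give a $K_{s+1,t}$ minor. So for all $i$,
$$|V_i\setminus D|\le t\qquad\text{and}\qquad e(V_i,V_{i+1})\le t(t+d_i).$$

Let $r=1-1/(4t^2)$. Put $f=r^i$ on $V_i$, and $f=0$ on the other components of $H$. Let
$$S=\sum_{v\in D}f(v)^2=\sum_id_ir^{2i}\ge1.$$
Then
$$\mathcal E_H(f)\le(1-r)^2\sum_it(t+d_i)r^{2i}\le t^2(1-r)+t(1-r)^2S\le\tfrac14+\tfrac1{16}S\le\tfrac5{16}S .$$

Also $\sum_{v\notin D}f(v)\le t/(1-r)=4t^3$. This gives $\|f\|^2\le S+4t^3\le5t^3S$. By Cauchy–Schwarz it also gives $\mu\le(\sqrt{|D|S}+4t^3)/m$. Hence, for large $m$,
$$\mu\sqrt{|D|}\le\tfrac14\sqrt S+2t^3/\sqrt m\le\tfrac13\sqrt S .$$

By the triangle inequality, the left side of (5) is at least $(\sqrt S-\mu\sqrt{|D|})^2\ge\frac49S$. The right side is at most $\frac5{16}S+\frac18S=\frac7{16}S$. This is a contradiction, since $\frac49>\frac7{16}$.

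Thus $D=\varnothing$ and $G=G[L]\vee H$. A $K_{1,t}$ minor in $H$ would combine with $L$ to give a $K_{s+1,t}$ minor, so $H$ has none. In particular $\Delta(H)<t$ and $a(H)\le2t$. Now (2) gives $a(G)=s+a(H)$. ∎

## 5. Proof of Theorem 1(a)–(c)

### Complete minors

The graph $K_{h-1,h}$ has a $K_h$ minor, so Theorem 2 applies with $s=h-2$ and $t=h$. Thus a large $K_h$-minor-free graph with $a(G)\ge h-2$ has the form $J\vee H$ with $|J|=h-2$.

Suppose $H$ has an edge $xy$. Match $V(J)$ to $h-2$ other vertices of $H$ and contract the matching. The resulting vertices form a $K_h$ with $x$ and $y$. So $H$ is edgeless, and $a(G)=h-2$.

Conversely, $J\vee\overline{K_{n-h+2}}$ has $a=h-2$ by (2). It has no $K_h$ minor, since two branch sets would avoid $J$ and so could not be adjacent. This proves (c).

### Surfaces: the upper bound and the planar case

Let $G$ be embedded in a surface $\Sigma$ of Euler genus $g$. We may assume $a(G)\ge2$. By Euler's formula, $K_{3,2g+3}$ does not embed in $\Sigma$. So Theorem 2 gives $G=J\vee H$ with $V(J)=\{u,v\}$ and $a(G)=2+a(H)$. Put $m=n-2$ and $k=\lfloor g/2\rfloor+1$.

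List $V(H)$ as $w_1,\dots,w_m$ in cyclic order around $u$, with indices modulo $m$. Consider the embedded subgraph $K_{2,m}$, and call the components of its complement in $\Sigma$ *regions*. Let *corner* $i$ be the angle at $u$ between $uw_i$ and $uw_{i+1}$.

The two sides of the arc $uw_iv$ lie in the regions containing corners $i-1$ and $i$. Hence every region contains a corner. Moreover:

> (†) An edge $w_iw_j$ of $H$ runs through a region that contains one of the corners $i-1,i$ and one of the corners $j-1,j$.

Euler's inequality $|V|-|E|+|F|\ge2-g$ holds whether or not an embedding is cellular. It shows that there are at least $m-g$ regions. So the regions partition the $m$ corners into at least $m-g$ classes.

If $g=0$, each region has exactly one corner, and (†) gives $H\subseteq C_m$. A proper spanning subgraph of $C_m$ has algebraic connectivity at most $a(P_m)<a(C_m)$. If $H=C_m$, we already have $3n-6$ edges, so $uv$ is not an edge. The double wheel attains the bound by (2). This proves (a).

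For general $g$, consider the $2k$-dimensional space of functions
$$\phi(\theta)=\sum_{j=1}^k(\alpha_j\cos j\theta+\beta_j\sin j\theta).$$
Give corner $i$ the angle $\theta_i=2\pi(i+\frac12)/m$. Require $\phi(\theta_i)=\phi(\theta_j)$ whenever corners $i$ and $j$ lie in the same region. This amounts to at most $g<2k$ homogeneous linear conditions. So there is a solution with $\sum_j(\alpha_j^2+\beta_j^2)=1$, and it satisfies $|\phi'|\le k^2$.

Put $f(w_i)=\phi(2\pi i/m)$. For $m>2k$, orthogonality of the Fourier modes gives
$$\sum_if(w_i)=0,\qquad\|f\|^2=\frac m2,\qquad\sum_i\big(f(w_{i+1})-f(w_i)\big)^2\le\Big(\frac{2\pi k}m\Big)^2\frac m2 .$$

By (†), an edge of $H$ not of the form $w_iw_{i+1}$ runs through a region with at least two corners. Such regions have at most $2g$ corners in total, so there are at most $\binom{4g}2$ such edges. By (†) and the choice of $\phi$, the function $f$ changes by at most $2\pi k^2/m$ along each of them. Therefore
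$$a(H)\le(2\pi k/m)^2+O_g(m^{-3}).$$
This is the upper bound in (b).

### Surfaces: the lower bound

The construction is a discrete version of the equilateral "pumpkin" or "mandarin" graphs, which are extremal for the spectral gap of metric graphs [2, 6].

**An embedding.** Let $q=2k$ and take two $q$-gons. Number the sides of the first $1,2,\dots,q$ in cyclic order. Number the sides of the second either $1,2,3,\dots,q$ or, if $q\ge4$, $2,1,3,\dots,q$.

Label the corners of each polygon alternately $u$ and $v$. The corner between the first two listed sides is labelled $u$ in the first polygon and $v$ in the second. Glue equally numbered sides, respecting the labels.

The $v$-corners link the sides in a single cycle, in the order of the first polygon. The $u$-corners link them in a single cycle, in the order of the second. We therefore obtain a closed surface with 2 vertices, $q$ edges and 2 faces. Its Euler genus is $q-2=2\lfloor g/2\rfloor$.

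With the first numbering, the two polygons traverse every side in opposite directions, so the surface is orientable. With the second, they traverse side 1 in the same direction and side 3 in opposite directions, so it is non-orientable. If $g$ is odd, we add a crosscap inside a face of the final graph. This covers every closed surface.

Thicken edge $j$ to a lens with tips $u$ and $v$. Draw a path $Q_j$ across the lens, and join all its vertices to $u$ and $v$. Choose the orders of the $Q_j$ as equal as possible, with sum $m$.

Each $Q_j$ has one end on each polygon. Inside each polygon, join the end of $Q_j$ to the end of $Q_{j+1}$ for $1\le j<q$. These chords do not cross in either numbering. We have embedded a graph $\overline{K_2}\vee H$ with $|H|=m$.

**Its algebraic connectivity.** Subdividing does not increase $a$. So for a lower bound on $a(H)$ we may assume that every $Q_j$ has $\ell=\lceil m/q\rceil$ vertices.

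Diagonalising the Laplacian of $P_q$ splits $\mathcal E_H$ into the orthogonal sum of the forms
$$\sum_{i=1}^{\ell-1}(x_{i+1}-x_i)^2+\kappa(x_1^2+x_\ell^2),$$
where $\kappa$ runs over the Laplacian eigenvalues of $P_q$. The single form with $\kappa=0$ has smallest eigenvalues $0$ and $2-2\cos(\pi/\ell)$.

For $\kappa>0$, let $R=\lceil1/a(P_q)\rceil$. Extend $x$ linearly to zero over $R$ further edges at each end. This costs energy $(x_1^2+x_\ell^2)/R\le\kappa(x_1^2+x_\ell^2)$ and does not decrease the norm. Comparing with a path with zero boundary values, all eigenvalues of the form are at least $2-2\cos\frac{\pi}{\ell-1+2R}$.

Hence $a(H)\ge\pi^2/\ell^2-O_g(\ell^{-3})=4\pi^2k^2/n^2-O_g(n^{-3})$. With (2), this proves (b). ∎

## 6. Absorption and the proof of Theorem 3

By Robertson and Seymour [13], $\mathcal C$ has finitely many minimal excluded minors. Let $h$ bound their orders. The next lemma is the absorption argument of [16].

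**Lemma 7.** Let $J\vee H\in\mathcal C$. Let $P$ be a path in $H$ with $4h$ edges whose interior vertices have degree 2 in $H$. If $H'$ arises from $H$ by subdividing an edge of $P$, then $J\vee H'\in\mathcal C$.

*Proof.* Suppose $J\vee H'$ contains a model of an excluded minor with at most $h$ branch sets. A branch set meeting both $J$ and $H'$ can be shrunk to one vertex from each, since such a pair is connected and dominates the graph. So we may assume that each branch set meets $H'$ in an empty or connected set.

Each branch set then meets the subdivided path $P'$ in at most two subpaths. Hence at most $4h$ of the $4h+1$ edges of $P'$ have exactly one end in some branch set. Contracting a remaining edge of $P'$ preserves the model and gives a graph isomorphic to $J\vee H$. This is a contradiction. ∎

*Proof of Theorem 3.* By the choice of $s$, the class $\mathcal C$ excludes $K_{s+1,t}$ for some $t\ge3$. Since $a(K_{s,n-s})=s$, Theorem 2 applies to every large extremal graph. Write such a graph as $J\vee H$, with $|H|=m=n-s$.

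**Case 1.** In any member $J\vee H$ of $\mathcal C$ with $|J|=s$, the graph $H$ has maximum degree less than $t$ and contains no $P_k$. So $H$ is disconnected when $m$ is large, and $a(J\vee H)=s$. This proves the first assertion.

**Case 2.** Put $b(m)=m^2(a_{\mathcal C}(m+s)-s)=m^2a(H)$. The graph $\overline{K_s}\vee P_m$ shows that $b(m)\ge\pi^2-o(1)$. In particular $H$ is connected. We show that $b$ is bounded and converges. Implied constants depend only on $\mathcal C$.

*Boundedness.* Ding, Johnson and Seymour [4] proved that a connected $K_{1,t}$-minor-free graph on $m\ge t+2$ vertices has at most $m+\binom t2-t$ edges. Also, $H$ has fewer than $t$ vertices of degree 1. So only $O(1)$ vertices of $H$ have degree different from 2. Let $B$ be a nonempty set of size $O(1)$ containing them.

The edges of $H$ split into $O(1)$ *threads*: paths or cycles with ends in $B$ and interior outside $B$. Some thread $x_0x_1\dots x_q$ has $q=\Omega(m)$. The function equal to $\sin(2\pi j/q)$ at $x_j$ and zero elsewhere gives $a(H)\le2-2\cos(2\pi/q)=O(m^{-2})$. Thus $b$ is bounded.

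*Scaling.* Let $H^{(k)}$ arise from $H$ by replacing every edge with a path of $k$ edges. We claim that, uniformly in $k$,
$$a(H^{(k)})\ge(1-O(1/m))\,a(H)/k^2.\tag{6}$$

Orient each thread consistently. Let $\tau:V(H^{(k)})\to V(H)$ fix the old vertices and send each new vertex to the tail of its edge. The fibre of a vertex outside $B$ has size $k$, and every fibre has size at most $tk$.

Let $f$ be a real function on $V(H^{(k)})$, shifted so that its restriction $f_0$ to $V(H)$ has mean zero. Write $\mathcal E$ for the energy of $f$. Cauchy–Schwarz along paths gives
$$\mathcal E_H(f_0)\le k\mathcal E,\qquad\max f_0^2\le m\,\mathcal E_H(f_0),\qquad\|f-f_0\circ\tau\|^2\le k^2\mathcal E .$$
Consequently
$$\|f_0\circ\tau\|^2\le k\|f_0\|^2+tk|B|\max f_0^2\le k^2\big(a(H)^{-1}+O(m)\big)\mathcal E .$$
It follows that $\operatorname{Var}(f)\le k^2\big(1+\sqrt{a(H)^{-1}+O(m)}\big)^2\mathcal E$. Since $a(H)=O(m^{-2})$, this proves (6).

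*Convergence.* For some constant $C'$, at least $m-C'$ edges of $H$ lie on threads with more than $4h$ edges. Given $M\ge m$, let $k=\lceil M/(m-C')\rceil$. Then $(k-1)(m-C')\ge M-m$. So we can subdivide each of these edges at most $k-1$ times to obtain a graph $H'$ on exactly $M$ vertices.

By repeated use of Lemma 7, $J\vee H'\in\mathcal C$. Since $H^{(k)}$ is a subdivision of $H'$, we have $b(M)\ge M^2a(H')\ge M^2a(H^{(k)})$. Letting $M\to\infty$ and using (6),
$$\liminf_{M\to\infty}b(M)\ge(1-O(1/m))\,b(m).$$
Taking the upper limit in $m$ shows that $b$ converges. ∎

## 7. Proof of Theorem 1(d)

Let $G$ be bipartite and planar, with colour classes $A$ and $B$, minimum degree at least 3, and $a(G)\ge1$. Put $m=n-2$, so that $e(G)\le2m$.

We first check (3) with $s=2$ and $\sigma=1$. It is trivial if $|T|\le1$ or $P=\varnothing$. Otherwise Euler's formula and the degree condition give
$$e(P)+e(P,T)\le2|P|,\qquad 3|P|\le2e(P)+e(P,T)+e\big(P,V\setminus(P\cup T)\big).$$
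Eliminating $e(P)$ gives (3).

Apply Lemma 6 with $t=3$ and $\varepsilon$ so small that $C\varepsilon n\le m/1000$. Write $L=\{u,v\}$ and $H=G-L$, and let $x=e(L,V\setminus L)$. By Lemma 6 and (3), $0.999m\le x\le m$.

**The vertices $u$ and $v$ have different colours.** Suppose that both lie in $A$. Let $w=3/2$ on $A\setminus L$, $w=1$ on $B$, and $w=0$ on $L$. Then
$$\mathcal E_G(w)\le x+(2m-x)/4\le5m/4.$$
On the other hand $3|B|\le2m$, so $\|w\|^2=|B|+\frac94(m-|B|)\ge17m/12$. This contradicts (4).

Hence every vertex of $H$ has at most one neighbour in $L$, and $H$ has minimum degree at least 2. Let $D$ be the set of vertices of $H$ with no neighbour in $L$. Then $|D|=m-x\le m/1000$ and $e(H)\le m+|D|$.

**The set $D$ is empty.** Suppose $z\in D$. Let $X\supseteq D$ be the set of vertices of degree at least 3 in $H$. Then
$$\sum_{y\in X}d_H(y)\le3\sum_{y\in V(H)}(d_H(y)-2)\le6|D|.$$
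Consider the threads of $H$ with ends in $X$. Form the subgraph consisting of $X$ and all threads with fewer than 20 edges. Let $U$ be the vertex set of its component containing $z$. Then $|U|\le60|D|$.

Each edge of $H$ leaving $U$ begins a thread with at least 20 edges. The next two vertices on that thread lie outside $D$ and have different colours. So one is adjacent to $u$ and the other to $v$. Three such pairs would form a $K_{3,3}$ minor with $u$, $v$ and $U$. Hence at most two edges of $H$ leave $U$.

Define $f$ on $V(H)$ as follows. Let $f=1$ on $U$, let it fall linearly to 0 over the first ten edges along each exit, and let $f=0$ elsewhere. Then $\mathcal E_H(f)\le1/5$, and the mean $\mu$ of $f$ is less than $1/2$. Since $a(G)\ge1$, the derivation of (5) gives $(1-\mu)^2\le\mathcal E_H(f)$. This is a contradiction.

**Conclusion.** Now $e(H)\le m$, so $H$ is 2-regular. The vertices of each cycle of $H$ are joined alternately to $u$ and $v$. A second cycle, or the edge $uv$, would give a $u$–$v$ path avoiding the first cycle, and hence a $K_{3,3}$ minor. So $G$ is the pseudo-double wheel.

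For that graph, the Fourier modes on the cycle with $j\ne0,m/2$ give the eigenvalues $3-2\cos(2\pi j/m)$. The four remaining eigenvalues are $0$, $m/2+1$, and the roots of $\lambda^2-(m/2+5)\lambda+2m$. The smaller root tends to 4. So $a(G)=3-2\cos(2\pi/m)$ for large $m$. ∎
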